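\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\HH{{\mathbb H}}\def\DD{{\mathbb D}}
\def\W{{\mathcal W}}\def\Act{{\mathcal S}}\def\Cas{{\mathcal C}}
\def\Leb{{\rm Leb}}\def\loc{L^1_{\rm loc}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\spn}{span}

\title{The Douglas--Kazakov phase transition at complex times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partition function of the Brownian bridge on ${\rm U}(N)$ is holomorphic in the lifetime $T$ on the half-plane $\re T>0$. We prove that its free energy has a limit on the whole of this half-plane as $N$ tends to infinity, and that the limit has a locally Lipschitz gradient. The zeros of the partition function therefore have a limiting distribution, which has a density with respect to area. Its support meets the positive real axis exactly at the Douglas--Kazakov point $\pi^2$. We also determine the maximal zero-free domain of the weak coupling phase.
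\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The partition function of ${\rm U}(N)$ Yang--Mills theory on a sphere of area $T$, which is also that of the unitary Brownian bridge of lifetime $T$, is
\begin{equation}\label{Z}
Z_{N,T}=p_{N,T}(I_N)=e^{\frac T{24}(N^2-1)}\sum_{\ell_1>\dots>\ell_N}e^{-\frac T{2N}\sum_i(\ell_i-\frac{N-1}2)^2}\prod_{i<j}\frac{(\ell_i-\ell_j)^2}{(j-i)^2},
\end{equation}
where the $\ell_i$ are integers. Douglas and Kazakov \cite{DK} predicted that it undergoes a third order phase transition. L\'evy and Ma\"\i da \cite{LM} proved that $F(T)=\lim N^{-2}\log Z_{N,T}$ exists for $T>0$, that it is $C^2$, and that its third derivative jumps at $\pi^2$.

The series \eqref{Z} is holomorphic on $\HH=\{\re T>0\}$. Since the work of Yang and Lee \cite{YL} and Fisher \cite{Fi}, one expects a phase transition to be caused by complex zeros of the partition function which approach the real axis. In this paper we extend the theorem of \cite{LM} to all of $\HH$, and confirm this picture.

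To state the results, set
\[
\W=\Big\{\frac{\pi^2}{\cosh^2u}:\ \re u>0,\ |\im u|<\frac\pi4,\ \re(\sinh2u-2u)>0\Big\}\subset\HH,
\]
and $\Act(T)=\sinh 2u-2u$ for $T=\pi^2/\cosh^2u\in\W$. The set $\W$ is a drop-shaped Jordan domain. It contains $(0,\pi^2)$, is tangent to the imaginary axis at $0$, and has a corner of angle $2\pi/3$ at $\pi^2$.

\begin{theorem}\label{main}
There is a function $\Phi:\HH\to\R$ with the following properties.
\begin{enumerate}
\item As $N\to\infty$, $N^{-2}\log|Z_{N,T}|$ converges to $\Phi$ in $\loc(\HH)$, and $\Phi=F$ on $(0,\infty)$.
\item The function $\Phi$ is subharmonic and its gradient is locally Lipschitz. The measure $N^{-2}\sum_{Z_{N,T}=0}\delta_T$, which counts zeros with multiplicity, converges vaguely to the measure with locally bounded density $\frac1{2\pi}\Delta\Phi$.
\item This limiting measure vanishes on $\W$ and on a neighbourhood of $(\pi^2,\infty)$. It gives positive mass to every neighbourhood of $\pi^2$.
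\end{enumerate}
\end{theorem}

Thus every neighbourhood of $\pi^2$ contains of the order of $N^2$ zeros, and they spread over a set of positive area instead of condensing on curves. We identify $\Phi$ by means of a problem of potential theory, Problem \ref{pb}. Its unique solution provides a real number $a(T)$ and a probability measure $\mu_T$ on $\C$, and
\begin{equation}\label{Phi}
\Phi(T)=\frac{\re T}{24}+1-2\int_0^1t\,a(tT)\,dt,\qquad 2\,\partial_T\Phi=\frac1{24}-\frac12\int z^2\,d\mu_T(z).
\end{equation}
On $\W$ the result is much more precise, and the domain is optimal.

\begin{theorem}\label{weak}
Locally uniformly on $\W$,
\[
Z_{N,T}=\frac{(2\pi)^{N/2}(N/T)^{N^2/2}\,e^{\frac T{24}(N^2-1)}}{1!\cdots(N-1)!}\Big(1+O\big(N^3e^{-N\re\Act(T)}\big)\Big).
\]
Every point of $\partial\W\cap\HH$ is the limit of a sequence $T_N$ such that $Z_{N,T_N}=0$.
\end{theorem}

We do not determine the exact support of $\Delta\Phi$ in the rest of the half-plane.

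The earlier rigorous results known to us concern real $T$. The free energy was also computed by Boutet de Monvel and Shcherbina \cite{BS}. Liechty \cite{Li} found the Tracy--Widom correction in the critical window, and Liechty and Wang \cite{LW} analysed the underlying orthogonal polynomials in all regimes. Borot, Gorin and Guionnet \cite{BGG} obtained finite-size corrections for general off-critical discrete ensembles. The function $\Act$ is the instanton action of Gross and Matytsin \cite{GM}. Regions of the parameter plane in which a complex matrix integral oscillates are familiar from continuous models, see for instance \cite{BBDY}.

For non-real $T$ the terms of \eqref{Z} cancel, and large deviations give no lower bound. The usual substitute is the method of Stahl, Gonchar and Rakhmanov \cite{GR,Ra}, which starts from a contour with the so-called S-property. We construct no contour. We take subharmonic limits of orthogonal polynomials and of related entire functions, and show that the inequalities satisfied by these limits determine them. This way of using limits, and the key lemma, come from the work of Eremenko and Sodin on value distribution \cite{ES,EFS}. The limit may be viewed as a harmonic map into a tree, and Proposition \ref{unique} and Lemma \ref{far} are modelled on arguments from that theory \cite{GS}. The difficulty specific to our model is the real axis, which carries the lattice.

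\section{Hankel determinants}

\subsection{Notation}
We write $z=x+iy$, $\DD(z,s)$ for discs and $\Leb$ for the Lebesgue measure of the real line. The letters $C,c$ denote positive constants, locally uniform in $T$. For $\epsilon\in\{0,\frac12\}$, set
\[
X=\frac{\Z+\epsilon}N,\quad \omega(z)=e^{-\frac{NT}2z^2},\quad L(g)=\sum_{x\in X}g(x)\omega(x),\quad D_n=\det\big(L(x^{i+j})\big)_{0\le i,j<n}.
\]
All our arguments apply to both values of $\epsilon$. For $\epsilon\equiv\frac{N-1}2$ modulo $1$, Heine's formula gives
\begin{equation}\label{ZD}
Z_{N,T}=\frac{e^{\frac T{24}(N^2-1)}N^{N(N-1)}}{(1!\cdots(N-1)!)^2}D_N=e^{N^2(\frac T{24}+\frac32+o(1))}D_N.
\end{equation}
As long as the determinants do not vanish, there are monic orthogonal polynomials $P_k$ for $L$. They satisfy $h_k:=L(P_k^2)=D_{k+1}/D_k$ and $xP_k=P_{k+1}+b_kP_{k-1}$, with $b_k=h_k/h_{k-1}$ and $b_0=0$. Replacing $(N,T)$ by $(n,nT/N)$ merely dilates the variable, so that
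\begin{equation}\label{scale}
h_k^{N,T}=(n/N)^{2k}\,h_k^{n,\,nT/N}.
\end{equation}

\subsection{Subharmonic functions}
We use the following standard facts \cite[Ch.~III]{Ho}. A sequence $u_N$ of subharmonic functions, locally uniformly bounded above on a domain, has a subsequence which either tends to $-\infty$ locally uniformly or converges in $\loc$ to a subharmonic function $u$. In the second case:
\begin{itemize}
\item the gradients are bounded in $L^p_{\rm loc}$ for $p<2$;
\item $\limsup u_N\le u$, with equality outside a polar set;
\item $\limsup\max_K(u_N-g)\le\max_K(u-g)$ for $K$ compact and $g$ continuous (Hartogs' lemma).
\end{itemize}
A subharmonic function has a Lebesgue point wherever it is finite. Inequalities between subharmonic functions which hold almost everywhere therefore hold everywhere. Finally,
\begin{equation}\label{grad}
\int_{\DD(z,s)}|\nabla u|\le\frac Cs\int_{\DD(z,2s)}|u|.
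\end{equation}

We also need the theorem of Eremenko, Fuglede and Sodin \cite{EFS}: in the plane, the Riesz charge of the minimum of finitely many differences of subharmonic functions is the infimum of the charges of their pairwise minima. We use it in the following form.

\begin{theorem}[\cite{EFS}]\label{EFS}
Let $u_1,\dots,u_n$ be locally bounded subharmonic functions on $\C$. If $\min(u_i,u_j)$ is subharmonic for all $i,j$, then $\min_ju_j$ is subharmonic.
\end{theorem}

\subsection{Tame values of $T$}
We call $T$ \emph{$N$-tame} if $D_1,\dots,D_{2N+1}$ are non-zero and $|b_k|\le N^{19/10}$ for $k\le2N$. Let $G_N$ be the set of $T$ for which this holds with the exponent $9/5$ instead of $19/10$. Fix $t_0>0$. By \eqref{scale}, if $N$ is large, $T\in G_N$ and $t_0N\le n\le N$, then $nT/N$ is $n$-tame.

\begin{lemma}\label{tame}
For every compact $K\subset\HH$, the area of $K\setminus G_N$ tends to $0$.
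\end{lemma}

\begin{proof}
Let $k\le2N$. For real $T$ we have $e^{-CN}\le h_k\le e^{CN}$. The upper bound follows from $h_k\le L(x^{2k})$. For the lower bound, a monic polynomial of degree $k$ has modulus at least $k!/(2N)^k$ at one of any $k+1$ consecutive points of $X$.

The product $\tau_k=h_kh_{k-2}h_{k-4}\cdots$ is a Hankel determinant in the variable $x^2$. It is thus holomorphic on $\HH$, and $|\tau_k(T)|\le\tau_k(\re T)$ by Heine's formula. The functions $N^{-2}\log|\tau_k|$ are then locally bounded above, and bounded below at $T=1$. Hence their gradients are bounded in $L^{3/2}(K)$. From $\partial_T\log h_j=-\frac N2(b_j+b_{j+1})$ we get
\[
\partial_T\log\tau_k=-\tfrac N2(b_1+\dots+b_{k+1}).
\]
So $|b_1+\dots+b_{k+1}|$ exceeds $\frac12N^{9/5}$ on a subset of $K$ of area $O(N^{-6/5})$. It remains to sum over $k$.
\end{proof}

\section{The weak coupling domain}

We begin with the region where the lattice is invisible. As in \cite{GM,BL}, we compare the sum with a Gaussian integral. From now on,
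\[
\xi=\xi(z)=e^{2\pi i(Nz-\epsilon)}.
\]

\begin{proof}[Proof of Theorem \ref{weak}]
{\em Step 1: Poisson summation.} We have $L(g)=N\sum_{j\in\Z}\int_\R g\,\omega\,\xi^j\,dx$. Let $\varphi_k$ be the orthonormal polynomials of the weight $e^{-N\zeta^2/2}$ on $\R$. Setting $\zeta=\sqrt T\,x$ and rotating the contour, we find
\begin{gather*}
D_N=\det(I+\mathsf K)\prod_{k<N}\Big(\frac{2\pi N}T\Big)^{1/2}\frac{k!}{(NT)^k},\\
\mathsf K_{kl}=\sum_{j\ne0}\int_\R\varphi_k\varphi_l\,e^{-N\zeta^2/2}\,\xi(\zeta/\sqrt T)^j\,d\zeta\qquad(0\le k,l<N).
\end{gather*}
By \eqref{ZD}, the first assertion will follow from $\mathsf K_{kl}=O(\sqrt N e^{-N\re\Act})$. By parity, it suffices to treat $j\ge1$.

{\em Step 2: the contour.} Hermite functions are uniformly bounded, so $|\varphi_k|e^{-N\zeta^2/4}\le CN^{1/4}$ on $\R$. Write $\zeta=2\cosh v$ with $\re v\ge0$. The maximum principle outside $[-2,2]$ gives
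\[
|\varphi_k\varphi_l\,e^{-N\zeta^2/2}|\le C\sqrt N\,e^{N\re(2v-\sinh2v)}.
\]
Put $v=s+i\pi/2$, so that $\zeta=2i\sinh s$, and $u=\sigma+i\tau$. The $j$-th integrand is at most $C\sqrt Ne^{NE_j(s)}$, where
\[
E_j(s)=\re(2s+\sinh2s)-4j\re(\cosh u\sinh s).
\]
Let $\theta_\pm=(\pm\pi-\tau)/3$, so that $\pi/4<|\theta_\pm|<5\pi/12$. We let $s=\sigma'+i\theta$ run over the segment $\{\sigma'=\sigma,\ \theta_-\le\theta\le\theta_+\}$ and the two half-lines $\{\sigma'\ge\sigma,\ \theta=\theta_\pm\}$. Then $\zeta$ goes to infinity in the two sectors $|\arg(\pm\zeta)|<\pi/4$, so this contour is admissible. On it $|\theta+\tau|<\pi/2$, and
\[
\re(\cosh u\sinh s)=\sinh(\sigma'-\sigma)\cos\tau\cos\theta+\sinh\sigma\cosh\sigma'\cos(\theta+\tau)\ge c .
\]
The terms $j\ge2$ are thus exponentially smaller than the bound for $j=1$.

On the segment, $E_1=2\sigma+(\cos2\theta-2\cos(\theta+\tau))\sinh2\sigma$. Its derivative in $\theta$ is $4\sinh2\sigma\cos\frac{3\theta+\tau}2\sin\frac{\tau-\theta}2$, so its maximum is attained at $\theta=\tau$ and equals $-\re\Act$. On the half-lines, $\cos2\theta<0$ and
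\[
\partial_{\sigma'}E_1\le2+2\cosh2\sigma'\cos2\theta-4\cos\tau\cos\theta\le4\cos\theta\,(\cos\theta-\cos\tau)<0 .
\]
The first of these bounds also shows that the tails are integrable. This proves the estimate.

{\em Step 3: the exponent is sharp.} For $T\in(0,\pi^2)$, the terms $j=\pm1$ contribute $\pm2e^{-x/2}L^{(1)}_{N-1}(x)$ to the trace of $\mathsf K$, where $L^{(1)}_{N-1}$ is a Laguerre polynomial and $x=4N\cosh^2u$. By the Plancherel--Rotach formula \cite[Thm 8.22.8]{Sz}, this has modulus $e^{-N\Act+O(\log N)}$. Let $g_N=\log\det(I+\mathsf K)$. The subharmonic functions $N^{-1}\log|g_N|+\re\Act$ are at most $o(1)$ on $\W$, and tend to $0$ on $(0,\pi^2)$. By the maximum principle, they tend to $0$ in $\loc(\W)$.

{\em Step 4: zeros.} Suppose that, along a subsequence, $Z_{N,T}$ does not vanish on a disc $B\subset\HH$ centred at $T_*\in\partial\W$. Continue $g_N$ to $B$ from a component $U$ of $B\cap\W$ whose closure contains $T_*$. Since $|Z_{N,T}|\le Z_{N,\re T}$, we have $\re g_N\le CN^2$. The Borel--Carath\'eodory inequality gives $g_N=O(N^2)$ locally on $B$. A limit point of $N^{-1}\log|g_N|$ is then subharmonic and non-positive on $B$, and equal to $-\re\Act<0$ on $U$. By upper semi-continuity it vanishes at $T_*$, which contradicts the maximum principle.
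\end{proof}

Together with \eqref{scale}, Steps 1 and 2 show that, locally uniformly on $\W$,
\begin{equation}\label{weakD}
N^{-2}\log|D_N|\to-\tfrac34-\tfrac12\log|T|,\qquad N^{-1}\log|h_N|\to-1-\log|T|.
\end{equation}

\section{A problem of potential theory}

\subsection{Statement of the problem}
Given a polynomial $P$, put $R(z)=L\big(\frac{P(x)}{z-x}\big)$ and
\begin{equation}\label{Psi}
\Psi_q=\omega^{1/2}P,\qquad\Psi_r=\frac{1-\xi}{2\pi iN}\,\omega^{-1/2}R,\qquad\Psi_f=\frac{\Psi_q+\Psi_r}{1-\xi}.
\end{equation}
These functions are entire, because $\Psi_r=-\Psi_q$ on $X$. We shall follow all their combinations with coefficients in $\Lambda=\Q[\xi,\xi^{-1}]$. Let $M$ be the free $\Lambda$-module with basis $(q,f)$. Set $\det(q,f)=1$ and $r=(1-\xi)f-q$, and define $\Psi_e$ for $e\in M$ by linearity.

For $p\in\Lambda\setminus\{0\}$, let $\ord p$ and $\deg p$ be the lowest and highest exponents of $p$, and let $\spn p=\deg p-\ord p$. The limit of $N^{-1}\log|p(\xi)|$ in $\loc$ is
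\[
v_p(z)=\max(-2\pi y\ord p,\,-2\pi y\deg p)\in2\pi y\Z,\qquad\text{and}\qquad\Delta v_p=2\pi\spn(p)\,\Leb .
\]
Since $v_{pp'}=v_p+v_{p'}$, the definition extends to $\Q(\xi)$. We set $v_0=-\infty$ and $\spn0=0$. We write $v(e,e')=v_{\det(e,e')}$ and $Q_T(z)=\frac14\re(Tz^2)$.

\begin{problem}\label{pb}
Fix $T\in\HH$. Find subharmonic functions $\alpha_e$ on $\C$, indexed by $e\in M\setminus\{0\}$, and a real number $a$, such that, with the convention $\alpha_0=-\infty$:
\begin{enumerate}
\item[(a)] $\alpha_{pe}=v_p+\alpha_e$ and $\alpha_{e+e'}\le\max(\alpha_e,\alpha_{e'})$;
\item[(b)] $v(e,e')\le\alpha_e+\alpha_{e'}$;
\item[(c)] as $z\to\infty$, the functions
\[
A=\alpha_q+Q_T-\log|z|\quad\text{and}\quad B=\alpha_r-v_{1-\xi}-Q_T+\log|z|
\]
tend to $a$ and $-a$ respectively.
\end{enumerate}
\end{problem}

By (b), each $\alpha_e$ is locally bounded. We extend $\alpha$ to $\Q(\xi)^2$ by homogeneity. Equality holds in the inequality of (a) at every point where $\alpha_e\ne\alpha_{e'}$. We shall often combine this with Cramer's identity
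\begin{equation}\label{cramer}
\det(e,e')\,g=\det(g,e')\,e+\det(e,g)\,e'.
\end{equation}
For independent vectors $e,e'$, the \emph{defect} $d(e,e')=\alpha_e+\alpha_{e'}-v(e,e')$ is non-negative, and depends only on the two lines which they span.

\subsection{The defect vanishes}
\begin{proposition}\label{tight}
A solution of Problem \ref{pb} satisfies, at every point and for every $e\ne0$,
\begin{equation}\label{dual}
\alpha_e=\sup_{e'\neq0}\big(v(e,e')-\alpha_{e'}\big).
\end{equation}
In particular, each $\alpha_e$ is continuous.
\end{proposition}

The proof needs an elementary fact about normal derivatives.

\begin{lemma}\label{slope}
Let $u$ be a difference of locally bounded subharmonic functions. As $\eta\downarrow0$, the quotients $(u(x\pm i\eta)-u(x))/\eta$ converge locally in measure on $\R$ to limits $u^\pm(x)$. The sum $u^++u^-$ is the density of the absolutely continuous part of $(\Delta u)|_\R$.
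\end{lemma}

\begin{proof}
Use the Riesz decomposition. For the part of $\Delta u$ carried by $\R$, each quotient is a convolution with $\frac1{4\pi\eta}\log(1+\eta^2/x^2)$, which is half of an approximate identity. For a unit mass at $\zeta\notin\R$, the quotients of $\log|\cdot-\zeta|$ have norm at most $\pi$ in $L^1(\R)$, and converge in $L^1(\R)$ to opposite limits. Dominated convergence concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tight}]
Let $m=\inf_gd(q,g)$. We shall prove that $m$ is subharmonic. Since $0\le m\le d(q,r)=A+B$, which tends to $0$ at infinity, this gives $m=0$, that is, \eqref{dual} for $e=q$. For a general $e=pq+p'g$, one of $d(e,g)$ and $d(e,q)$ is at most $d(q,g)$, by (a). So \eqref{dual} follows. It shows that $\alpha_e$ is lower semi-continuous, hence continuous.

Every line of $\Q(\xi)^2$ has a generator $pf-p'q$ with $p,p'\in\Lambda$ coprime. We call \emph{height} of the line the length of the smallest interval containing the exponents of $p$ and $p'$. Let $Y$ be a finite set of lines of height at most $H$, not containing that of $q$, and let $m_Y=\min_{g\in Y}d(q,g)$.

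{\em Step 1: $\Delta m_Y\ge-8\pi H\,\Leb$.} For distinct $g,g'\in Y$, represented by such generators, set
\[
u_0=\alpha_q+v(g,g'),\quad u_1=\alpha_g+v(q,g'),\quad u_2=\alpha_{g'}+v(q,g),\quad u=\max u_j .
\]
By \eqref{cramer}, the maximum is attained at least twice at each point. Hence $\min(u+u_i,u+u_j)=u_i+u_j$ for $i\neq j$, and $u+\min u_j$ is subharmonic by Theorem \ref{EFS}. Moreover,
\[
\min\big(d(q,g),d(q,g')\big)=u+\min u_j-v(g,g')-v(q,g)-v(q,g').
\]
The three determinants have total span at most $4H$. We can thus apply Theorem \ref{EFS} again, to the functions $d(q,g)+4\pi H|y|$, and the claim follows.

It remains to control the negative part of $\Delta m_Y$, whose density is the negative part of $m_Y^++m_Y^-$. Choose $\eta_k\downarrow0$ along which the convergence of Lemma \ref{slope} holds almost everywhere for all $\alpha_e$. Fix a typical $x\in\R$, and write $e^\pm=\alpha_e^\pm(x)$. Then $e^++e^-\ge0$ for $e\in M\setminus\{0\}$, and
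\[
(pe)^+=e^+-2\pi\ord p,\qquad(pe)^-=e^-+2\pi\deg p .
\]
Since $v_p(x)=0$, there are two cases. Either all the numbers $\alpha_e(x)$ are equal, or they are all equal except on one line, where the value is smaller. We call it the \emph{low line} of $x$.

{\em Step 2: if there is no low line, then $m_Y^++m_Y^-\ge0$ at $x$.} Otherwise there are $g=f-\phi q$ and $g'=f-\phi'q$, with $\phi,\phi'\in\Q(\xi)$, such that $g^++q^++g'^-+q^-<0$. For $e=pf-p'q$, (a) gives
\begin{align*}
e^+&\le\max\big(g^+-2\pi\ord p,\ q^+-2\pi\ord(p\phi-p')\big),\\
e^-&\le\max\big(g'^-+2\pi\deg p,\ q^-+2\pi\deg(p\phi'-p')\big).
\end{align*}
We look for $p,p'\in\Lambda$ which make the first maximum at most $2\pi s$ and the second less than $-2\pi s$. Set
\[
n_1=\Big\lceil-\frac{g'^-}{2\pi}-s\Big\rceil-\Big\lceil\frac{g^+}{2\pi}-s\Big\rceil,\qquad n_2=\Big\lceil-\frac{q^-}{2\pi}-s\Big\rceil-\Big\lceil\frac{q^+}{2\pi}-s\Big\rceil .
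\]
There are $\max(n_1,0)$ admissible exponents for $p$. The low coefficients of $p'$ are prescribed by the expansion of $p\phi$ at $0$, and its high coefficients by that of $p\phi'$ at infinity. This leaves $n_2$ free coefficients if $n_2\ge0$, and imposes $-n_2$ linear conditions on $p$ otherwise. The space of solutions thus has dimension at least $n_1+n_2$. The average of $n_1+n_2$ over $s\in[0,1]$ is positive. We obtain $e\in M\setminus\{0\}$ with $e^++e^-<0$, a contradiction.

{\em Step 3: the low line.} Suppose that it exists. Complete its generator $e=pf-p'q$ into a basis $(e,e')$ of $M$ with determinant $1$. For $g$ outside the low line and $k$ large, we have
\begin{equation}\label{low}
\alpha_g=v(e,g)+\alpha_{e'}\quad\text{at the points }x\text{ and }x\pm i\eta_k .
\end{equation}
If the low line is that of $q$, or belongs to $Y$, then $m_Y=\alpha_e+\alpha_{e'}$ at these points. So $m_Y^++m_Y^-\ge0$ again.

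Let $\rho(x)$ be the sum of $g^++g^-$ over $g=q,f,q+f$. In all cases, \eqref{low} gives
\[
\rho(x)\ge2\pi\big(\spn p+\spn p'+\spn(p+p')\big).
\]
The sum of these three spans is at least the height of $e$, as one sees by distinguishing whether the ranges of exponents of $p$ and $p'$ overlap. So the low line has height at most $\rho(x)/2\pi$. Also, outside a bounded interval $I$ we have $\alpha_q(x)<0<\alpha_f(x)$ by (b) and (c), so that the low line is that of $q$.

{\em Step 4: passing to the limit.} There are countably many lines. We can therefore choose finite sets $Y_H$, of lines of height at most $H$, which increase to the set of all lines other than that of $q$, with the following property. The set $E_H$ of those $x$ whose low line has height at most $H$, is not that of $q$ and is not in $Y_H$, has measure at most $H^{-3}$. By Steps 1 to 3, the negative part $\nu_H$ of $\Delta m_{Y_H}$ satisfies
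\[
\nu_H\le\big(8\pi H\,\mathbf 1_{E_H}+4\rho\,\mathbf 1_{I\cap\{\rho>2\pi H\}}\big)\Leb .
\]
Now $\rho\,\Leb\le\Delta(\alpha_q+\alpha_f+\alpha_{q+f})$, and these three functions are finite everywhere. By dominated convergence, $U_H(z)=\frac1{2\pi}\int\log|z-x|\,d\nu_H(x)$ tends to $0$ at every point, and in $\loc$. The functions $m_{Y_H}+U_H$ are subharmonic. Hence $m$ satisfies the sub-mean value inequality on every disc. Being an infimum of upper semi-continuous functions, it is subharmonic.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{unique}
Problem \ref{pb} has at most one solution.
\end{proposition}

\begin{proof}
Let $(\alpha,a)$ and $(\beta,a')$ be solutions, with $a\ge a'$. By \eqref{dual},
\[
\Theta:=\sup_g(\alpha_g-\beta_g)=\sup_{g,g'}\big(v(g,g')-\beta_g-\alpha_{g'}\big)=\sup_g(\beta_g-\alpha_g).
\]
So $\Theta\geq0$, and we must show that $\Theta=0$. For independent $e,e'$, put $c(e,e')=\alpha_e+\beta_{e'}-v(e,e')$. We say that $(e,e')$ \emph{separates} at $z$ if $c(e,e')>c(e',e)$ at $z$. This is an open condition.

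{\em Step 1: a local formula.} Write $g=g_1+g_2$, with $g_1$ and $g_2$ multiples of $e$ and $e'$, as in \eqref{cramer}. By (b) for $\beta$,
\begin{equation}\label{g12}
\alpha_{g_1}-\beta_g\le c(e,e'),\qquad\alpha_{g_2}-\beta_g\le c(e',e).
\end{equation}
Hence $\Theta\le\max(c(e,e'),c(e',e))$. By \eqref{dual} for $\beta$, a suitable $g$ makes the first inequality of \eqref{g12} as close to an equality as we wish. It follows that
\begin{equation}\label{local}
\Theta=c(e,e')\quad\text{wherever $(e,e')$ separates.}
\end{equation}
Taking a pair whose defect for $\beta$ is small at a given point, the upper bound shows that $\Theta$ is upper semi-continuous. Taking the pair $(q,r)$, it shows that $\Theta$ is bounded and that $\limsup_{z\to\infty}\Theta\le a-a'$.

{\em Step 2: $\Theta$ is constant.} Suppose $\Theta(z)>0$. Then $\alpha_g(z)-\beta_g(z)$ is not constant in $g$, by the two expressions of $\Theta$. By Euclid's algorithm, any primitive vector of $M$ is joined to $q$ by a chain in which consecutive vectors form a basis of $M$. So some basis $(e,e')$ of $M$ separates at $z$, and we may assume that its determinant is $1$. Near $z$, $\Theta=\alpha_e+\beta_{e'}$ is subharmonic. Thus $\Theta$ is subharmonic on $\C$ and bounded, hence constant.

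{\em Step 3: the constant is $0$.} Suppose it is positive. Then $a>a'$, and $(q,r)$ separates near infinity. Every point also has a neighbourhood with a separating basis $(e,e')$, and there $\alpha_e=\Theta-\beta_{e'}$ is harmonic.

If $(e,e')$ and $(e_1,e_1')$ both separate at $z$, choose $g$ such that $\alpha_g-\beta_g$ exceeds $c(e',e)$ and $c(e_1',e_1)$ at $z$. By \eqref{g12}, $\alpha_g=\alpha_{g_1}\in\alpha_e+2\pi y\Z$, and likewise $\alpha_g\in\alpha_{e_1}+2\pi y\Z$. By continuity, $\alpha_e-\alpha_{e_1}$ is locally of the form $2\pi jy$ off the real axis, with $j\in\Z$.

The functions $\exp(2\partial_z\alpha_e)$ therefore glue into an entire function without zeros, say $\exp(h')$ with $h$ entire. For $s$ large, $\alpha_q-\re h$ is affine on each of the two regions $\{|z|>s,\ \pm y>0\}$. By (c), the harmonic function $\re h+Q_T$ is $O(|z|)$, hence affine. Then $\log|z|$ differs from an affine function by a bounded amount on these regions, which is absurd.
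\end{proof}

\section{Convergence of the free energy}

\subsection{Existence of the solution}
In this subsection and the next, $T_N\to T\in\HH$, and all objects at level $N$ are formed with $T_N$. Let $P\neq0$ be a polynomial of degree at most $N$ with $L(Px^j)=0$ for $j<N$. Such a polynomial always exists. With $z^+=z+\frac1N$ and $\gamma=\frac{T_N}2(z+\frac1{2N})$, consider the entire function
\begin{equation}\label{cas}
\Cas(z)=\Psi_q(z)\Psi_f(z^+)-\Psi_q(z^+)\Psi_f(z)=\frac{P(z)R(z^+)e^{\gamma}-P(z^+)R(z)e^{-\gamma}}{2\pi iN}.
\end{equation}

\begin{proposition}\label{exist}
Problem \ref{pb} has a solution. If $P$ is normalised by $\max_{|z|\le1}|\Cas|=1$, then $N^{-1}\log|\Psi_e|\to\alpha_e$ in $\loc(\C)$ for every $e\neq0$. Moreover $|A|,|B|\le C_0$ for $|z|\ge1$, with $C_0$ locally uniform in $T$.
\end{proposition}

\begin{proof}
{\em Step 1: compactness.} Let us first normalise $P$ by $\max_{|z|\le1}|P|=1$. Orthogonality gives $R(z)=z^{-N}L\big(\frac{x^NP(x)}{z-x}\big)$. Therefore
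\begin{equation}\label{crude}
|P|\le\max(1,|z|)^N,\qquad|(1-\xi)R|\le e^{CN+Nv_{1-\xi}}\max(1,|z|)^{-N}.
\end{equation}
At distance at least $\frac1{4N}$ from $X$, we have $|1-\xi|\ge c\,e^{Nv_{1-\xi}}$. Using the maximum principle near $X$, we see that each $N^{-1}\log|\Psi_e|$ is locally bounded above, and that $|\Cas|\le e^{CN+C|z|}$.

Extract a subsequence along which all the $N^{-1}\log|\Psi_e|$ converge, to limits $\alpha_e$ which may be identically $-\infty$, and $N^{-1}\log|\Cas|$ converges as well. The last limit is bounded above on $\C$, so it is a constant $\kappa\in[-\infty,\infty)$. Property (a) holds, and $A,B\le C$ for $|z|\ge1$.

By our normalisation, $\alpha_q\not\equiv-\infty$. Also $\alpha_r\not\equiv-\infty$. Otherwise, as $\Psi_q=-\Psi_r$ on $X$, the polynomial $P$ would be super-exponentially small on $X\cap[0,2]$, and hence on the unit disc by Lagrange interpolation.

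{\em Step 2: $\kappa$ is finite.} The limits of $N^{-1}\log|P|$ and $N^{-1}\log|(1-\xi)R|$ are subharmonic and at most $C(1+|z|)$. The means of their moduli over $\DD(0,s)$ are thus $O(s)$. By \eqref{grad} and the periodicity of $\xi$, the means over $\DD(0,s)$ of
\[
\big|\log|P(z^+)/P(z)|\big|\quad\text{and}\quad\big|\log|R(z^+)/R(z)|\big|
\]
are bounded, for $N$ large, by a constant independent of $s\ge1$. Now $\re(Tz)\ge\sqrt s$ on almost half of $\DD(0,s)$. So for $s$ and then $N$ large, the second term in the last numerator of \eqref{cas} is at most half of the first on a third of this disc. In the limit,
\begin{equation}\label{third}
A+B\le\kappa\quad\text{on at least a third of }\DD(0,s),\text{ for all large }s.
\end{equation}
In particular $\kappa$ is finite. As this holds for every sequence $T_N\to T$, a diagonal argument shows that $\kappa$ is bounded below locally uniformly in $T$. We now rescale $P$ as in the statement, which makes $\kappa=0$.

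{\em Step 3: properties (b) and (c).} Since $\xi(z^+)=\xi(z)$,
\[
\Psi_e(z)\Psi_{e'}(z^+)-\Psi_e(z^+)\Psi_{e'}(z)=\det(e,e')(\xi)\,\Cas(z).
\]
This gives (b). In particular $A+B\ge0$, so that $|A|,|B|\le C_0$ for $|z|\geq1$.

The function $A$ is subharmonic for $|z|>1$, and so is $B$ off the real axis. Near a large real point, $\alpha_q<0<\alpha_f$, and hence $\alpha_r-v_{1-\xi}=\alpha_f$. Thus $B$ too is subharmonic near infinity. Both functions extend subharmonically to $\infty$, with values $a=\limsup A$ and $b=\limsup B$, and the means of $|A-a|$ and $|B-b|$ over $\DD(0,s)$ tend to $0$. By \eqref{third}, $a+b\le0$. Together with $A+B\ge0$, this forces $A\to a$ and $B\to b=-a$.

Every limit point thus solves Problem \ref{pb}, and Proposition \ref{unique} gives the convergence of the whole sequence.
\end{proof}

We write $a(T)$ for the number $a$, and $\mu_T=\frac1{2\pi}\Delta\alpha_q$. By (c), $\mu_T$ is a probability measure.

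\subsection{The norms of the orthogonal polynomials}
\begin{proposition}\label{norm}
If $T_N$ is $N$-tame, then $N^{-1}\log|h_N|\to-2a(T)$, and $N^{-1}\log|P_N|\to\alpha_q+Q_T-a(T)$ in $\loc(\C)$.
\end{proposition}

\begin{proof}
Take $P=\lambda P_N$ with $\lambda>0$, normalised as in Proposition \ref{exist}. The bounds \eqref{crude} then hold up to a factor $e^{CN}$. All circles below pass half-way between points of $X$.

Cauchy's inequality and Hartogs' lemma, on a circle of large fixed radius, give $\lambda\le e^{Na+o(N)}$. Similarly,
\[
\lambda h_N=L(Px^N)=\frac1{2\pi i}\oint_{|z|=s}z^NR(z)\,dz+O\big(e^{N(C-cs^2)}\big)
\]
gives $\lambda|h_N|\le e^{-Na+o(N)}$. It is therefore enough to prove that $\lambda^2|h_N|\ge e^{-o(N)}$.

Consider a circle $|z|=\rho\sim N^{0.99}$. The recurrence gives
\[
|P_N(z)|\le\rho^N\prod_{k<N}(1+|b_k|\rho^{-2})=\rho^Ne^{o(N)}.
\]
It also expresses $L(P_Nx^{N+2i})/h_N$, for $2i<N$, as a sum of at most $\binom{2N}i$ products of $i$ coefficients $b_k$ with $k\le2N$. The moments $L(P_Nx^{N+2i+1})$ vanish by parity. Expanding $1/(z-x)$ to order $2N$, we get
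\[
\rho^N|R(z)|\le\lambda|h_N|\exp\big(2N^{2.9}\rho^{-2}\big)+e^{CN}\rho^{-N}.
\]
The same bounds hold at $z^+$, up to a factor $e^{o(N)}$, and $|\gamma|=o(N)$. By the maximum principle,
\[
1\le\max_{|z|=\rho}|\Cas|\le e^{o(N)}\big(\lambda^2|h_N|+\lambda e^{CN}\rho^{-N}\big).
\]
The last term is negligible, which completes the proof.
\end{proof}

\subsection{The limit}
\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{tame}, every $T$ is a limit of $N$-tame values. Proposition \ref{norm} and a diagonal argument then show that $a$ is continuous on $\HH$. By \eqref{weakD}, $a=\frac12(1+\log|T|)$ on $\W$.

Let $K\subset\HH$ be compact. For $t_0$ small, $tK\subset\W$ whenever $0<t\le t_0$. The first formula of \eqref{Phi} thus defines a continuous function $\Phi$. By \eqref{scale} and Proposition \ref{norm}, uniformly in $T\in K\cap G_N$ and $t=n/N\in[t_0/2,1]$,
\[
N^{-1}\log|h_n|=2t\log t-2t\,a(tT)+o(1).
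\]
Let $n_0=\lfloor t_0N\rfloor$. By \eqref{scale} and \eqref{weakD}, $N^{-2}\log|D_{n_0}|$ is $O(t_0^2|\log t_0|)$ for large $N$. We write $D_N=D_{n_0}h_{n_0}\cdots h_{N-1}$, use \eqref{ZD}, and let $t_0\to0$. This gives
\begin{equation}\label{onG}
\sup_{T\in K\cap G_N}\big|N^{-2}\log|Z_{N,T}|-\Phi(T)\big|\longrightarrow0 .
\end{equation}
The functions $N^{-2}\log|Z_{N,T}|$ are subharmonic and locally bounded above, and we have shown that they converge in measure. They therefore converge in $\loc$, and $\Phi$ is subharmonic. Their upper limit equals $\Phi$ outside a polar set. So $F=\Phi$ on a dense subset of $(0,\infty)$, and everywhere on it by continuity.
\end{proof}

\section{Regularity of the free energy}

\subsection{The solution near infinity}
\begin{lemma}\label{far}
There is $s_0$, locally uniform in $T$, such that $A+B=0$ for $|z|>s_0$. In particular $A$ and $B$ are harmonic there, and $\mu_T$ is supported in $\{|z|\le s_0\}$.
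\end{lemma}

\begin{proof}
Let $S=A+B=d(q,r)$ and $\chi=\alpha_q-\alpha_r+v_{1-\xi}$. At a point where $\chi\notin2\pi y\Z$, we have $\alpha_{pq+p'r}=\max(v_p+\alpha_q,v_{p'}+\alpha_r)$ for all $p,p'$. Then $d(q,g)\ge d(q,r)$ for all $g$, and $S=0$ by \eqref{dual}.

On $\{S>0\}\setminus\R$, the function $\chi$ is therefore locally of the form $2\pi jy$. So $\partial_x\chi=0$ and $x\partial_x\chi+y\partial_y\chi=\chi$ there. As $\chi=A-B-2Q_T+2\log|z|$, this reads
\begin{align*}
\partial_x(A-B)&=\re(Tz)+O(1/|z|),\\
(x\partial_x+y\partial_y)(A-B)&=\tfrac12\re(Tz^2)+O(\log|z|).
\end{align*}
Since $\re T>0$, the functions $\re(Tz)$ and $\re(Tz^2)$ have no common zero on the unit circle. Hence, for $|z|$ large,
\begin{equation}\label{steep}
|\nabla(A-B)|\ge c|z|\quad\text{almost everywhere on }\{S>0\}.
\end{equation}

Fix $z_0$ large. Let $\DD_k=\DD(z_0,4^{-k})$, let $\DD_k'$ be the concentric disc of half the radius, and let $M_k=\sup_{\DD_k}S$. We prove by induction that $M_k\le2C_08^{-k}$, which gives $S(z_0)=0$.

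Let $u_k$ be harmonic on $\DD_k$ and equal to $A$ on its boundary. The maximum principle gives $u_k-M_k\le-B\le A\le u_k$. In particular $|u_k-u_{k-1}|\le M_{k-1}$ on $\DD_k$. By the induction hypothesis, $|\nabla u_k|\le C(1+\sum_{j<k}4^jM_j)$ is bounded on $\DD_k'$, uniformly in $k$ and $z_0$. Applying \eqref{grad} to $A-u_k$ and $B+u_k$, we find that the mean of $|\nabla(A-B)|$ over $\DD_k'$ is bounded as well. By \eqref{steep}, $\{S>0\}$ occupies a proportion at most $C/|z_0|$ of $\DD_k'$. The sub-mean value inequality gives $M_{k+1}\le4CM_k/|z_0|\le M_k/8$.
\end{proof}

\subsection{A second order upper bound}
The next proof compares a truncated multiplication operator with an exactly multiplicative one, as is customary for Toeplitz determinants.

\begin{proposition}\label{semi}
Locally uniformly in $T\in\HH$, for all sufficiently small $\delta\in\C$,
\[
\Phi(T+\delta)\le\Phi(T)+\re\Big[\delta\Big(\frac1{24}-\frac12\int z^2\,d\mu_T\Big)\Big]+C|\delta|^2 .
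\]
\end{proposition}

\begin{proof}
Choose $T_N\in G_N$ tending to $T$, and put $m(z)=e^{-N\delta z^2/2}$. Let $\mathcal P$ be the space of polynomials of degree less than $N$, and $\Pi$ the $L$-orthogonal projection onto $\mathcal P$. Then $D_N(T_N+\delta)/D_N(T_N)$ is the determinant of the endomorphism $\mathsf T:p\mapsto\Pi(mp)$ of $\mathcal P$. By \eqref{onG}, the $\loc$ convergence and the continuity of $\Phi$, it suffices to prove that
\begin{equation}\label{goal}
\limsup N^{-2}\log|\det\mathsf T|\le-\tfrac12\re\Big(\delta\int z^2\,d\mu_T\Big)+C|\delta|^2 .
\end{equation}

{\em Step 1: a good circle.} Let $\psi=\alpha_q+Q_T-a$, which is harmonic for $|z|>s_0$. Let $R_j$ be the function $R$ associated with $P_j$, and put $h=h_{N-1}$. By Proposition \ref{norm} at the levels $N$ and $N-1$, we have $|h|=e^{-2Na+o(N)}$, and both $N^{-1}\log|P_N|$ and $N^{-1}\log|P_{N-1}|$ tend to $\psi$.

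Fix a large $s>2s_0+2$, and let $\mathcal A=\{s/2<|z|<4s\}$. Only $o(N)$ zeros of $P_N$ have modulus larger than $s/2$. Let $E$ be the monic polynomial whose zeros are those of $P_N$ in $\mathcal A$. Then $N^{-1}\log|P_N/E|\to\psi$ locally uniformly on $\mathcal A$. By averaging over the radius, we find a circle $\Gamma$ centred at $0$, of radius in $[s,s+1]$ and at distance at least $\frac1{4N}$ from $X$, on which $|E|=e^{o(N)}$. Set
\[
\phi=P_{N-1}/P_N,\qquad\theta=P_NR_N/h .
\]
By Hartogs' lemma and Lemma \ref{far}, $|\phi|$ and $|\theta|$ are at most $e^{o(N)}$ on $\Gamma$. Moreover $E\phi$ is holomorphic on $\mathcal A$, and at most $e^{o(N)}$ on its compact subsets.

{\em Step 2: a formula for $\mathsf T$.} We identify $p\in\mathcal P$ with $u=p/P_N\in L^2(\Gamma)$. Let $\pi_-$ be the orthogonal projection onto negative powers of $z$. By the Christoffel--Darboux formula,
\[
\Pi g(z)=\sum_{x\in X}\frac{P_N(z)P_{N-1}(x)-P_{N-1}(z)P_N(x)}{h\,(z-x)}\,g(x)\,\omega(x).
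\]
By the residue theorem, the points $x$ inside $\Gamma$ contribute
\[
h^{-1}\big(P_N\,\pi_-(gR_{N-1})-P_{N-1}\,\pi_-(gR_N)\big).
\]
Using $P_NR_{N-1}-P_{N-1}R_N=h$, we obtain
\begin{equation}\label{Tu}
\mathsf Tu=\pi_-(mu)+[\pi_-,\phi](\theta mu)+\mathsf Ou,
\end{equation}
where $\mathsf O$ collects the points outside $\Gamma$. At those points, the maximum principle gives $|P_N|,|P_{N-1}|\le e^{N\psi+o(N)}$ and $|p|\le e^{N\psi+o(N)}\|u\|$. Hence
\[
\|\mathsf O\|\le e^{o(N)}\sum_{x\in X,\,|x|>s}e^{N(2\alpha_q(x)+(|\delta|/2+o(1))x^2)}\le e^{-N},
\]
if $s$ is large enough and $\delta$ is small.

{\em Step 3: comparison.} Partial fractions split $\mathcal P$ orthogonally into the functions $u$ whose poles lie inside $\Gamma$, and those whose poles lie outside. The second summand has dimension $o(N)$. Let $\mathsf U_m$ act by $u\mapsto\pi_-(mu)$ on the first summand and as the identity on the second. Then $\mathsf U_m^{-1}=\mathsf U_{1/m}$ has norm at most $e^{C|\delta|N}$. Also, $\det\mathsf U_m$ is the product of the values of $m$ at the zeros of $P_N$ inside $\Gamma$. So $N^{-2}\log|\det\mathsf U_m|$ tends to the first term on the right of \eqref{goal}.

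Next,
\[
[\pi_-,\phi]=[\pi_-,E\phi]\,E^{-1}+E\phi\,[\pi_-,E^{-1}].
\]
The second term has rank $o(N)$. Truncating the Laurent series of $E\phi$ approximates the first term within $e^{o(N)-ck}$ by an operator of rank at most $2k$. We take $k$ equal to a large constant times $|\delta|N$. By \eqref{Tu}, the operator $\mathsf U_m^{-1}(\mathsf T-\mathsf U_m)$ has norm at most $e^{C|\delta|N+o(N)}$, and at most $C|\delta|N+o(N)$ of its singular values exceed $1$. Therefore
\[
|\det(\mathsf U_m^{-1}\mathsf T)|\le e^{C|\delta|^2N^2+o(N^2)},
\]
which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and of \eqref{Phi}]
By Proposition \ref{semi}, $\Phi-C|T|^2$ is locally concave, so the distributional Hessian of $\Phi$ is locally bounded above. Its trace is non-negative, so it is locally bounded. The gradient is then locally Lipschitz, and Proposition \ref{semi} identifies it as in \eqref{Phi}. The convergence of the zeros follows by applying $\frac1{2\pi}\Delta$ to part (1).
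\end{proof}

\section{The phase transition seen from the complex plane}

\subsection{The strong coupling phase}
Near $(\pi^2,\infty)$ we can solve Problem \ref{pb} explicitly, by continuing the solution of Douglas and Kazakov.

We recall the following from \cite[Sections 4 and 5]{LM}. For $T>\pi^2$, let $k\in(0,1)$ solve $T=8EK-4(1-k^2)K^2$, where $K$ and $E$ now denote the complete elliptic integrals. Let $x_2=4K/T$ and $x_1=kx_2$. The constrained equilibrium measure $\mu_T^*$ is symmetric, is supported by $[-x_2,x_2]$, and has density $1$ on $[-x_1,x_1]$. Let $g^\pm$ be the function $\int\log(z-x)\,d\mu_T^*(x)-Tz^2/4$ on $\{\pm y>0\}$, plus the real constant which makes it vanish at $x_2$. Differentiating the formula for the Stieltjes transform of $\mu_T^*$ gives
\begin{equation}\label{g2}
g''(z)=-\frac{2Kz^2/x_2-2x_2(K-E)}{\sqrt{(z^2-x_1^2)(z^2-x_2^2)}},\qquad g(x_2)=g'(x_2)=0 .
\end{equation}
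On the real axis,
\begin{equation}\label{jumps}
\begin{cases}
g^+-g^-\in\{0,2\pi i\}&\text{if }|x|>x_2,\\
g^++g^-=0&\text{if }x_1<|x|<x_2,\\
g^+-g^-=2\pi i(\frac12-x)&\text{if }|x|<x_1 .
\end{cases}
\end{equation}
The numerator in \eqref{g2} is negative at $0$, and positive on $[x_1,\infty)$ because $E>(1-k^2)K$. It follows that $\re g<0$ for $|x|>x_2$, that $\re g>0$ for $|x|<x_1$, and that the density lies strictly between $0$ and $1$ in between.

\begin{lemma}\label{strong}
The function $T\mapsto\int z^2\,d\mu_T$ is holomorphic near each $T_0>\pi^2$.
\end{lemma}

\begin{proof}
We have $dT/dk=8E(E-(1-k^2)K)/(k(1-k^2))>0$. So $k$, $x_1$, $x_2$ and the branches of $g$ continue holomorphically in $T$ near $T_0$. The relations \eqref{jumps} between the branches persist, and so does the expansion $g=-Tz^2/4+\log z+{\rm const}+O(z^{-2})$. We shall construct a solution of Problem \ref{pb} with $\alpha_q=\re g$ near infinity. By uniqueness, the second moment of $\mu_T$ is then $-2$ times the coefficient of $z^{-2}$ in this expansion, which proves the lemma.

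{\em Step 1: charts.} A \emph{chart} consists of an open set, a pair $(e,e')$, and harmonic functions $\alpha_e,\alpha_{e'}$ on this set whose sum is $v(e,e')$. We require that the set avoids $\R$ or that $(e,e')$ is a basis of $M$. The formula
\[
\alpha_{pe+p'e'}=\max(v_p+\alpha_e,\,v_{p'}+\alpha_{e'})
\]
then defines, on $M\setminus\{0\}$, subharmonic functions satisfying (a) and (b). Replacing $e'$ by $pe+p'e'$ does not change them where $v_p+\alpha_e\le v_{p'}+\alpha_{e'}$.

{\em Step 2: the case $T=T_0$.} Off the real axis, we use the pair $(q,r)$ with $\alpha_q=\re g$ and $\alpha_r=v_{1-\xi}-\alpha_q$. Let $\tilde f=f-q$, so that $q+r=(1-\xi)f$ and $\xi q+r=(1-\xi)\tilde f$. For $y>0$, the same functions are defined by each of the following pairs under the stated condition:
\[
\begin{array}{c|c|c|c|c}
(q,f)&(q,\tilde f)&(f,\tilde f)&(r,f)&(r,\tilde f)\\ \hline
\alpha_q<0&\alpha_q<\pi|y|&0<\alpha_q<\pi|y|&\alpha_q>0&\alpha_q>\pi|y|
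\end{array}
\]
For $y<0$, the same table holds with $f$ and $\tilde f$ exchanged. All five pairs are bases of $M$. By \eqref{jumps} and the inequalities following it, the charts $(q,f)$, $(f,\tilde f)$ and $(r,f)$ extend harmonically across $\{|x|>x_2\}$, $\{x_1<|x|<x_2\}$ and $\{|x|<x_1\}$ respectively.

By \eqref{g2}, near $\pm x_2$ the function $g^+$ equals $t^{3/2}$ plus an imaginary constant, for some conformal coordinate $t$. The same is true of $g^++\pi iz$ near $\pm x_1$. A punctured neighbourhood of each of these four points is covered by three sectors of angle $4\pi/3$ in the coordinate $t$. They carry the charts $(q,f)$, $(q,\tilde f)$, $(f,\tilde f)$ near $\pm x_2$, and $(r,f)$, $(r,\tilde f)$, $(f,\tilde f)$ near $\pm x_1$. On the overlap of two sectors, compatibility depends only on the sign of $\re t^{3/2}$. Off the real axis, we have $\alpha_q<\pi|y|$ near $\pm x_2$ and $\alpha_q>0$ near $\pm x_1$, so these charts are also compatible with $(q,r)$.

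{\em Step 3: perturbation.} Fix small discs around the four points, and thin strips along the rest of the real axis. Keep the chart $(q,r)$ only on $\{|y|>\eta\}$, with $\eta$ smaller than all these widths. For $T$ close to $T_0$, use the same pairs, with the continued branches of $g$ and the continued coordinates $t$.

The three charts within each disc remain compatible, since their description in the coordinate $t$ is unchanged. All other compatibility conditions are strict inequalities at $T_0$. They are required either on compact sets avoiding the four points, or far along the real axis, where $\re g\to-\infty$. So they persist. The resulting functions $\alpha_e$ are continuous, and subharmonic outside four points, hence subharmonic on $\C$. They satisfy (a), (b) and (c).
\end{proof}

\subsection{The zeros reach the real axis only at $\pi^2$}
\begin{proof}[Proof of Theorem \ref{main}(3)]
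By Theorem \ref{weak}, $\Phi=\frac{\re T}{24}+\frac34-\frac12\log|T|$ on $\W$, and this function is harmonic. By \eqref{Phi} and Lemma \ref{strong}, $\partial_T\Phi$ is holomorphic near $(\pi^2,\infty)$, so $\Phi$ is harmonic there as well. Finally, if $\Delta\Phi$ vanished near $\pi^2$, then $F$ would be real analytic at $\pi^2$. This is excluded by the jump of its third derivative \cite[Thm 1.1]{LM}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} J.~Baik and Z.~Liu, Discrete Toeplitz/Hankel determinants and the width of nonintersecting processes, \emph{Int. Math. Res. Not.} (2014).
\bibitem{BBDY} A.~Barhoumi, P.~Bleher, A.~Dea\~no and M.~Yattselev, Investigation of the two-cut phase region in the complex cubic ensemble of random matrices, \emph{J. Math. Phys.} 63 (2022).
\bibitem{BGG} G.~Borot, V.~Gorin and A.~Guionnet, \emph{Macroscopic asymptotics in discrete beta-ensembles and random tilings}, arXiv:2601.16377.
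\bibitem{BS} A.~Boutet de Monvel and M.~Shcherbina, On free energy in two-dimensional ${\rm U}(n)$-gauge field theory on the sphere, \emph{Theoret. and Math. Phys.} 115 (1998).
\bibitem{DK} M.~Douglas and V.~Kazakov, Large $N$ phase transition in continuum QCD$_2$, \emph{Phys. Lett. B} 319 (1993).
\bibitem{EFS} A.~Eremenko, B.~Fuglede and M.~Sodin, On the Riesz charge of the lower envelope of $\delta$-subharmonic functions, \emph{Potential Anal.} 1 (1992), 191--204.
\bibitem{ES} A.~Eremenko and M.~Sodin, The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory, \emph{St. Petersburg Math. J.} 3 (1992).
\bibitem{Fi} M.~E.~Fisher, The nature of critical points, in \emph{Lectures in Theoretical Physics} VII C, University of Colorado Press, 1965.
\bibitem{GR} A.~Gonchar and E.~Rakhmanov, Equilibrium distributions and degree of rational approximation of analytic functions, \emph{Mat. Sb.} 134 (1987).
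\bibitem{GS} M.~Gromov and R.~Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, \emph{Publ. Math. IH\'ES} 76 (1992).
\bibitem{GM} D.~Gross and A.~Matytsin, Instanton induced large $N$ phase transitions in two- and four-dimensional QCD, \emph{Nucl. Phys. B} 429 (1994).
\bibitem{Ho} L.~H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.
\bibitem{LM} T.~L\'evy and M.~Ma\"\i da, On the Douglas--Kazakov phase transition, arXiv:1503.00502.
\bibitem{Li} K.~Liechty, Nonintersecting Brownian motions on the half-line and discrete Gaussian orthogonal polynomials, arXiv:1111.4239.
\bibitem{LW} K.~Liechty and D.~Wang, Nonintersecting Brownian motions on the unit circle, \emph{Ann. Probab.} 44 (2016).
\bibitem{Ra} E.~Rakhmanov, Orthogonal polynomials and $S$-curves, arXiv:1112.5713.
\bibitem{Sz} G.~Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
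\bibitem{YL} C.~N.~Yang and T.~D.~Lee, Statistical theory of equations of state and phase transitions I, \emph{Phys. Rev.} 87 (1952).
\end{thebibliography}

\end{document}
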